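\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\tor}{\mathfrak t}
\newcommand{\el}{\mathfrak l}
\newcommand{\GG}{\mathfrak G}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{center}
{\Large\bf Hybrid classical integrability\\ on compact simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the $G_{\rm L}$-invariant sigma models on a compact simple Lie group $G$ that carry a first Yangian charge. The Riemannian metric, the $B$-field and the Wess-Zumino level are arbitrary. We show that this one charge determines a classical $r$-matrix and a spectral curve. In rank at least two the models form two explicit families, 1) a torus family and 2) a dihedral family. The former consists of the twisted and untwisted Yang-Baxter models, with Wess-Zumino term, and their rational limits. The latter is labelled by pairs of involutions and exists only at non-zero level. An elliptic curve occurs only for $\mathfrak{su}(2)$.
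\end{abstract}

\section{Introduction}

Non-local conserved charges are among the oldest signs of integrability in sigma models \cite{LP,BIZZ}, and they can survive when the target space is deformed. Kawaguchi and Yoshida found that the squashed three-sphere keeps its left Yangian, while the broken right symmetry gives a trigonometric description of the same dynamics \cite{KY}. They called this structure hybrid.

Many deformations with unbroken left symmetry are now known. For $SU(2)$ there are the fully anisotropic model \cite{Cherednik} and the squashed model with a Wess-Zumino (WZ) term \cite{KOY}. In higher rank there are the Yang-Baxter models \cite{Klimcik}, with their $q$-deformed symmetries \cite{DMV,DKMV} and their extensions by WZ terms and TsT transformations \cite{DMV2,DHKM,HL}. Hamidi and Hoare twisted them by automorphisms \cite{HH}. Lacroix and Wallberg constructed an elliptic model on $SL(N,\RR)$ and asked whether it has an analogue on $SU(N)$ for $N>2$ \cite{LW}. Conditions for integrability have been studied in \cite{Sochen,Mohammedi,HL}, but to our knowledge the full list of models has not been determined.

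In this paper we determine it. Let $\g$ be the Lie algebra of a compact simple group $G$ of dimension $n$, and let $\langle\,,\rangle$ be minus its Killing form. For an orthonormal basis $T_a$ we have $\sum_a(\ad T_a)^2=-1$, and we put $\Omega=\sum_aT_a\otimes T_a$. With $J=g^{-1}dg$, the general $G_{\rm L}$-invariant action is
\begin{equation}
S=\int dx^+dx^-\,\langle J_+,EJ_-\rangle+k\,S_{\rm WZ}\,,\qquad E\in{\rm End}\,\g\,,\quad E+E^T>0\,.
\end{equation}
Adding $\ad y$ to $E$, with $y\in\g$, changes the Lagrangian by a total derivative. We always regard $E$ modulo this freedom. The level $k\in\RR$ is normalized so that the equations of motion are
\begin{gather}
\partial_+K_--\partial_-K_++[J_+,K_-]+[K_+,J_-]=0\,,\label{eom}\\
K_+=(k+E^T)J_+\,,\qquad K_-=(k-E)J_-\,.\nonumber
\end{gather}
They say that the one-form $j=gKg^{-1}$ is closed. Its integral is the $G_{\rm L}$ charge.

Let us consider two properties of the model.
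\begin{itemize}
\item[(A)] \emph{There is a first Yangian charge.} That is, there are $\g$-valued $m_\pm$, linear in $\partial_\pm g$ with smooth coefficients, such that $\partial_+m_--\partial_-m_++[j_+,j_-]=0$ on shell. The conserved charge is
\[
Q_{(1)}=\int dx\,m_x(x)+\frac12\int_{x'<x}dx\,dx'\,[j_x(x'),j_x(x)]\,.
\]
\item[(B)] \emph{There is a Lax pair through $J$.} That is, there is an on-shell flat $\g^\CC$-valued pair $L_\pm(\lambda)=J_\pm+O(\lambda)$, linear in $J_\pm$ with constant coefficients, from which $\lambda$ cannot be removed by a constant conjugation. A formal series in $\lambda$ is allowed.
\end{itemize}

To state the result, let $\sigma$ be an automorphism of $\g$. On $(\g^\sigma)^\perp$ let $I_\sigma$ be the real skew operator equal to $i(2\nu-1)$ where $\sigma=e^{2\pi i\nu}$, $0<\nu<1$. We put
\begin{equation}
r_\sigma(\phi)=\frac{e^{\phi I_\sigma/2}}{2\sin(\phi/2)}\quad\text{on }(\g^\sigma)^\perp\,,\qquad r_\sigma(\phi)=\frac12\cot\frac\phi2\quad\text{on }\g^\sigma\,.
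\end{equation}

\noindent{\bf 1) Torus family.} Let $\sigma$ be a diagram automorphism, possibly trivial, and let $\tor$ be a Cartan subalgebra of $\g^\sigma$. Extend $I_\sigma$ to $\tor^\perp$ by $\pm i$ on the positive and negative root spaces of $\g^\sigma$. For $h>0$ and $b\in\RR$, the operator $E$ preserves $\tor$ and $\tor^\perp$ and satisfies
\begin{equation}
\begin{aligned}
E&=h-b\,I_\sigma&&\text{on }\tor^\perp\,,\\
2h\,(E^TE+k^2)&=(h^2+k^2+b^2)(E+E^T)&&\text{on }\tor\,.
\end{aligned}\label{fam1}
\end{equation}

\noindent{\bf 2) Dihedral family.} Let $k>0$. Let $\tau_1,\tau_2$ be automorphisms with $\tau_j^2=1$ and with $\pm1$ eigenspaces $\h_j,\p_j$. Put $\sigma=\tau_2\tau_1$. Let $R:\p_1\cap\p_2\to\h_1\cap\h_2$ be an isometric linear map such that $(R-i)(\p_1\cap\p_2)$ is a real subalgebra of $\g^\CC$, and extend $R$ by zero on the orthogonal complement. For $\alpha\ne\beta$ in $(0,\pi)$,
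\begin{equation}
\begin{gathered}
E^T=-k+2k\,\frac{\cos\beta-\cos\alpha}{\sin\beta}\,X'(\beta)X(\beta)^{-1}\,,\\
X(\phi)=r_\sigma(\phi-\alpha)-r_\sigma(\phi+\alpha)\,\tau_1+R\,.
\end{gathered}\label{fam2}
\end{equation}
For $k<0$ one takes the image under parity, $(E,k)\to(E^T,-k)$.

\medskip\noindent{\bf Theorem.} \emph{Properties (A) and (B) are equivalent. For $\g\neq\mathfrak{su}(2)$ they hold if and only if the model belongs to family 1) or 2). For $\g=\mathfrak{su}(2)$ they hold if and only if $k=0$ or $E+E^T$ has a repeated eigenvalue.}

\medskip
Neither a flat conserved current nor an $r$-matrix is assumed. We first construct an $r$-matrix from the left charge, then find its spectral curve, and finally read off the two families.

\section{Left description}

First let us put the problem in algebraic form, as in \cite{Severa}. Let $\dd=\g[z]/z^2$, with elements $(u,p)=u+zp$ and the invariant form
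\begin{equation}
\bigl((u,p)\,|\,(v,q)\bigr)=\langle u,q\rangle+\langle p,v\rangle-2k\langle u,v\rangle\,.\label{form}
\end{equation}
It is the orthogonal sum of the positive definite space $\dd_+=\{(u,(k+E^T)u)\}$ and the negative definite space $\dd_-=\{(v,(k-E)v)\}$. In terms of $a_\pm=(J_\pm,K_\pm)\in\dd_\pm$, equation (\ref{eom}) and the flatness of $J$ become
\[
\partial_+a_--\partial_-a_++[a_+,a_-]=0\,.
\]

Take a basis $e_A$ adapted to $\dd_+\oplus\dd_-$, with structure constants $f_{AB}{}^C$. Indices are raised with (\ref{form}). For a linear map $\rho:\dd\to\g[[z]]$ put
\[
\rho_A=\rho(e_A)\,,\qquad\Phi_{AB}=[\rho_A,\rho_B]-f_{AB}{}^C\rho_C\,.
\]
The on-shell curvature of $L_\pm=\rho(a_\pm)$ is $\Phi(a_+,a_-)$, and $a_\pm$ are arbitrary at a point. Thus $L$ is flat exactly when the \emph{mixed} components of $\Phi$, those on $\dd_+\times\dd_-$, vanish.

By averaging over $G_{\rm L}$ we may take $m_\pm=gM(a_\pm)g^{-1}$ in (A), with $M$ linear. A gauge transformation by $g$ then shows that (A) means
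\begin{equation}
\Phi(\dd_+,\dd_-)=O(z^3)\quad\text{for some}\quad\rho(u,p)=u+zp+z^2M(u,p)\,.\label{A}
\end{equation}
Conjugation by $e^{zy}$ shifts $E$ by $-\ad y$, so this condition is insensitive to total derivatives.

For $\mathfrak{su}(2)$ it can be solved directly. We may take $E={\rm diag}(E_1,E_2,E_3)$. After averaging over the diagonal automorphisms, $M(u,p)_i=\alpha_iu_i+\beta_ip_i$. For distinct $i,j,l$ the condition is
\[
\alpha_i+\alpha_j-\alpha_l+(\beta_i-\beta_l)(k+E_i)+(\beta_j-\beta_l)(k-E_j)+(k+E_i)(k-E_j)=0\,.
\]
The part symmetric in $i,j$ determines the $\alpha_i$. The rest is
\[
(k+\beta_i-\beta_l)E_i=(k+\beta_j-\beta_l)E_j\,.
\]
The product of the three cyclic equations forces two of the $\beta_i$ to agree, say $\beta_1=\beta_2$. The system is then solvable exactly when $kE_1=kE_2$, as the theorem asserts.

We return to general $\g$. Call a linear map $\gamma$ from $\dd$ to a submodule of $\g\otimes\g$ a \emph{cocycle} if
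\[
u\cdot\gamma(a_-)-v\cdot\gamma(a_+)=\gamma([a_+,a_-])\,,\qquad a_+=(u,p)\in\dd_+\,,\quad a_-=(v,q)\in\dd_-\,.
\]
We claim that for a non-trivial irreducible module every cocycle is
\begin{equation}
\gamma(u,p)=u\cdot s+c\,p\,,\label{coc}
\end{equation}
with a constant vector $s$ and a number $c$, where the last term occurs only for the adjoint module.

Write $\gamma=\gamma_0u+\gamma_1p$. The one-form $g\cdot\gamma(a_\pm)$ is closed on shell. At a point where $J_+=J_-$, this is the Killing equation for the components of $g\cdot\gamma_1(E+E^T)J$. By the theorem of Ochiai and Takahashi \cite{OT}, every Killing field of a left-invariant metric on a compact simple group lies in $\g_{\rm L}\oplus\g_{\rm R}$. Under $G_{\rm L}$ the first summand is the adjoint module and the second is trivial. Hence $\gamma_1$ is a scalar for the adjoint module and zero otherwise. What remains is a cocycle of $\g$, and Whitehead's lemma gives (\ref{coc}).

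It follows that (B) implies (A). The lowest term of $L-J$ is a cocycle. After conjugations it becomes $c\lambda^Np$ with $c\neq0$, since $\lambda$ is not removable. Flatness at order $\lambda^{2N}$, divided by $c^2$, is (\ref{A}) with a complex $M$. We take its real part.

Next we assume (A) and extend $\rho$ to all orders. We do so by solving an equation of Yang-Mills flow type,
\begin{equation}
\nabla\rho_A=[\rho^B,\Phi_{AB}]\,,\qquad\nabla=\vartheta\,\partial_z+\ad\chi\,,\qquad\vartheta=z^2(1+2kz)\,,\label{flow}
\end{equation}
with $\chi\in z^2\g[[z]]$. For $\rho=u+zp$ we have $\Phi=z^2[p,q]$ and
\[
\rho_B(z_1)\otimes\rho^B(z_2)=(z_1+z_2+2kz_1z_2)\,\Omega\,.
\]
This $\rho$ solves (\ref{flow}) with $\chi=0$. In general put $\Delta=-\ad\rho^B\ad\rho_B=2z+O(z^2)$. The first variation of the right side of (\ref{flow}) under $\rho\to\rho+\mu$ is
\[
\Delta\mu_A-2[\Phi_A{}^B,\mu_B]+[\rho_A,[\rho^B,\mu_B]]\,.
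\]
For $N\ge2$ and constant $\mu$, shift $\rho$ by $z^N\mu$ and $\chi$ by $-z^N[\rho^B,\mu_B]$. The difference of the two sides of (\ref{flow}) changes by $(N-2)z^{N+1}\mu+O(z^{N+2})$. We can therefore choose $\mu=M$ at $N=2$ and solve (\ref{flow}) recursively for $N\geq3$.

To show flatness, introduce
\[
\Theta_A=\Phi_{AB}(z_1)\otimes\rho^B(z_2)\,.
\]
In tensor products the factors are always evaluated at $z_1$ and $z_2$, and a dot denotes the adjoint action on both. The Bianchi identity $[\rho_A,\Phi_{BC}]+f_{BC}{}^D\Phi_{AD}+\text{cyclic}=0$ gives
\begin{equation}
\rho_A\cdot\Theta_B-\rho_B\cdot\Theta_A-f_{AB}{}^C\Theta_C
=-[\rho_C,\Phi_{AB}]\otimes\rho^C+\Phi_{BC}\otimes\Phi_A{}^C-\Phi_{AC}\otimes\Phi_B{}^C.\label{master}
\end{equation}
Set $z_1=z_2$ and apply $u\otimes v\mapsto[v,u]$, which sends $\Theta_A$ to $\nabla\rho_A$. The result is
\begin{equation}
\nabla\Phi_{AB}=\Delta\Phi_{AB}+2[\Phi_A{}^C,\Phi_{BC}]\,.\label{boch}
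\end{equation}
For mixed $A,B$, each term in the last bracket has one mixed factor, and the other factor is $O(z^2)$. If the mixed components began at order $z^N$, then (\ref{boch}) would give $N=2$, contrary to (\ref{A}). So they vanish. Since $p$ is not of the form $[u,s]$, the parameter $z$ is not removable. Thus (A) implies (B).

We now construct the $r$-matrix. We claim that
\begin{equation}
\Theta_A=\rho_A\cdot\cR\,,\qquad\cR=\frac{\vartheta(z_1)\,\Omega}{z_1-z_2}+z_1^2\times(\text{power series})\,.\label{R}
\end{equation}
Call $\cR$ \emph{admissible} if $\cR=c\,\Omega/(z_1-z_2)+s$, with $c$ a scalar power series and $s$ a tensor power series. Then $\rho\cdot\cR$ is a power series, and its lowest homogeneous part has the form
\begin{equation}
(u,p)\longmapsto u\cdot s'+c'\,[p\otimes1,\Omega]\label{triv}
\end{equation}
with polynomial $s',c'$. Conversely, every non-zero homogeneous expression (\ref{triv}) is such a lowest part. If it is divisible by $z_1^2$, then $c$ and $s$ can be chosen so as well.

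On tensor products let $\nabla$ act as a derivation, let $\Delta=-\rho^B\!\cdot\rho_B\,\cdot$, and put
\[
\cD\gamma_A=(\nabla-\Delta)\gamma_A+2\,\Phi_A{}^B\cdot\gamma_B\,.
\]
Equations (\ref{flow}) and (\ref{boch}) give
\begin{align*}
\cD(\rho_A\cdot\cR)&=\rho_A\cdot(\nabla-\Delta)\cR\,,\\
\cD\Theta_A&=2[\rho_C,\Phi_{AB}]\otimes[\rho^C,\rho^B]-f^{BCD}\Phi_{AB}\otimes[\rho_C,\rho_D]+2\Phi_{BC}\otimes[\Phi_A{}^B,\rho^C]\\
&=\rho_A\cdot\bigl(\Phi_{BC}\otimes[\rho^B,\rho^C]\bigr)\,.
\end{align*}
The last equality is the Bianchi identity contracted with $[\rho^B,\rho^C]$. The operator $\nabla-\Delta$ preserves admissibility. So for $\Xi=\Theta-\rho\cdot\cR$ with $\cR$ admissible, the lowest part of $\cD\Xi$ has the form (\ref{triv}).

Start with $\cR=0$, and suppose inductively that $\Xi$ is divisible by $z_1^2$. The right side of (\ref{master}) vanishes for mixed indices, so the coefficients of the lowest part $\Xi_0$ are cocycles. The leading part of $\cD$ is
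\[
\cD_0=z_1^2\partial_1+z_2^2\partial_2-(z_1+z_2)\,{\rm Cas}\,,
\]
where the Casimir of $\g\otimes\g$ is $0$ on $\RR\Omega$ and $1$ on adjoint submodules.

By (\ref{coc}), $\Xi_0$ can differ from the form (\ref{triv}) in two ways only. It may have a component along $\Omega$, or terms $c\,p$ in adjoint submodules complementary to $[\g\otimes1,\Omega]$. Since $\cD_0\Xi_0$ has the form (\ref{triv}), these terms are annihilated by $\cD_0$. Let $z_1^i$ be the highest power of $z_1$ in such a term. The coefficient of $z_1^{i+1}$ gives $i={\rm Cas}\le1$, whereas $i\ge2$. So these terms are absent, and $\Xi_0$ can be absorbed into $\cR$. Iteration gives $\Theta=\rho\cdot\cR$.

We may take $c=c(z_1)$ in $\cR$. On the diagonal the contraction used above gives $(c-\vartheta)\,\partial_z\rho_A=[\rho_A,y]$ for some $y\in\g[[z]]$. The lowest order in $z$ shows that $c=\vartheta$. This proves (\ref{R}).

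We will use the following vanishing statement twice: \emph{a series in $\g^{\otimes l}[[z_1,\dots,z_l]]$ annihilated by all $\rho_A$ is zero.} Indeed, its lowest part is annihilated by $\sum_iz_i\,p^{(i)}$ for all $p\in\g$, where $p^{(i)}$ acts on the $i$-th factor. Commutators give $\sum_iz_i^Np^{(i)}$ for all $N\ge1$. By the Vandermonde determinant each $p^{(i)}$ annihilates it separately, so it vanishes.

Let a tilde denote the exchange of the factors and of the variables. Since $\rho_A\cdot(\rho_B\otimes\rho^B)=\Theta_A+\widetilde\Theta_A$, we obtain
\begin{equation}
\cR+\widetilde\cR=\rho_B\otimes\rho^B\,.\label{sym}
\end{equation}

Finally we translate $\cR$ into a subalgebra. Put
\[
\omega=\frac{dz}{\vartheta}\,,\qquad(F|F')=\Res_{z=0}\,\omega\,\langle F,F'\rangle\,,\qquad V_\pm=\rho(\dd_\pm)\,,\quad V=V_+\oplus V_-\,.
\]
Then $\rho$ is an isometry of $\dd$ onto $V\subset\g((z))$. Define $\pi F=-(F|\cR)$, where we pair with the first factor and expand in $z_1/z_2$. By (\ref{R}), $\pi$ is a projection with kernel $\g[[z]]$. We claim that its image $W$ satisfies
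\begin{equation}
W^\perp=W\oplus V\,,\qquad[W,W]\subset W\,,\qquad[W,V_\pm]\subset W+V_\pm\,.\label{W}
\end{equation}

The two expansions of $1/(z_1-z_2)$ differ by a delta function. Thus (\ref{sym}) reads $1=\pi+\pi^*+\pi_V$, where $\pi_V$ is the orthogonal projection onto $V$ and the adjoint $\pi^*$ takes values in $z^2\g[[z]]$. Both $\pi^*$ and $\pi_V$ therefore vanish on $W$, so $W$ is orthogonal to $W+V$. As $\g((z))=W\oplus V\oplus z^2\g[[z]]$, we get $W^\perp=W\oplus V$ and $(W+V)^\perp=W$.

Pairing (\ref{R}) with $F$ shows that $[V,W]\subset W+V$, and hence $([W,W]|V)=0$. The trilinear form $([w,w']|w'')$ on $W\cong\g((z))/\g[[z]]$ is then invariant under all $\rho_A$. It is zero by the vanishing statement, so $[W,W]\subset W$. Flatness says that $[V_+,V_-]\subset V$. Thus $([W,V_\pm]|V_\mp)=0$, which completes (\ref{W}).

\section{Geometric description}

In this section we show that $W$ comes from a curve, and we restrict the curve by using the definiteness of $V_\pm$. The passage from a subalgebra to a curve follows the geometric theory of the classical Yang-Baxter equation (see \cite{Abedin} and the references there). The data obtained are those which \cite{Vicedo,CY} take as input.

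Products of the $\ad T_a$ span ${\rm End}\,\g$. There is a multilinear polynomial whose values on $n\times n$ matrices are scalar and not all zero \cite{Razmyslov}. Evaluate it on such products so that its value is non-zero, and then replace each $T_a$ by $\pi(T_a/z)$. The result is a scalar $\psi\in\RR((z))$ with a pole and with $\psi W\subset W$.

Comparing leading terms, we see that $W$ is a free $\RR[\psi]$-module of finite rank, whose basis is also a basis of $\g((z))$ over $\RR((1/\psi))$. Put $\GG=\RR(\psi)W$. The centroid of a Lie algebra commutes with extension of scalars. So the centroid $\FF$ of $\GG$ is a finite extension of $\RR(\psi)$ with $\FF\otimes_{\RR(\psi)}\RR((1/\psi))=\RR((z))$. It is the function field of a smooth real curve $\cC$. The only pole of $\psi$ is a real point $o$, with formal coordinate $z$, and $\GG$ is a form of $\g$ over $\FF$.

The $\RR[\psi]$-module $W^\perp/W$ is finite dimensional, hence torsion, so $V\subset\GG$. The span of $\langle W,W\rangle$ has full rank over $\RR[\psi]$ and so contains a non-zero ideal of the ring of functions regular away from $o$. The residue of $\omega$ against this ideal vanishes. By Serre duality $\omega$ is a rational differential on $\cC$.

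Let $\GG_p$ be the completion at a closed point $p$, and let $\widehat W$ be the closure of $W$ in the restricted product of the $\GG_p$ with $p\ne o$. By the residue theorem our form extends to this product as $-\sum_{p\ne o}\Res_p\omega\langle\,,\rangle$. Partial fractions over $\RR[\psi]$ give
\begin{equation}
\GG\cap\widehat W=W\,,\qquad\widehat W^\perp=\widehat W\oplus V\,.\label{adele}
\end{equation}

We claim that \emph{at each $p\neq o$, at least one of $W+V_+$ and $W+V_-$ generates a bounded subalgebra of $\GG_p$.} Let $B_\pm^i$ be spanned by the brackets of at most $i$ elements of $W+V_\pm$. These spaces are bounded at $p$. Equation (\ref{W}) and $[V_+,V_-]\subset V$ give, by induction with the Jacobi identity,
\[
[W,B^i_\pm]\subset B^i_\pm\,,\qquad[B_+^i,B_-^j]\subset B_+^i+B_-^j\,.
\]
Finitely many products $\mu_l$ of elements of $\ad W$ span ${\rm End}\,\GG_p$. Hence $\max_l|[\mu_lF,F']|\geq\epsilon|F||F'|$ for a non-archimedean norm and some $\epsilon>0$. The maximal norms therefore obey
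\[
\epsilon\,|B_+^i|\,|B_-^j|\le\max\bigl(|B_+^i|,|B_-^j|\bigr)\,,
\]
and the two sequences cannot both be unbounded.

This bounded subalgebra lies in a \emph{parahoric} subalgebra $\Lambda_p=\GG_p\cap\widetilde\Lambda$. Here $\widetilde\Lambda\cong\g^\CC[[t^{1/N}]]$ is a Galois-invariant lattice over an extension of the local field, and $t$ is a local coordinate. Indeed, consider the complexified lattice spanned by the subalgebra. Its automorphisms, together with conjugation if $p$ is real, form a bounded group. By the Bruhat-Tits fixed point theorem \cite{BT} this group fixes a rational point of the building, and so preserves such a $\widetilde\Lambda$. Differentiating $e^{s\ad F}$ shows that $F\in\widetilde\Lambda$ for every $F$ in the subalgebra. For almost all $p$ we simply take the self-dual lattice spanned by $W$, and at $o$ we take $\g[[z]]$.

Next we show that \emph{these lattices come from a flat bundle with monodromy in the compact group ${\rm Aut}\,\g$.} Choose a finite Galois extension of $\FF$ which contains $\CC$ and is sufficiently ramified. On its Riemann surface the lattices define an equivariant bundle of simple Lie algebras, of degree zero. The form $\langle\,,\rangle$ has no null vector in $\GG\subset\g((z))$, so every Galois-invariant subbundle has a non-zero Gram determinant. Its degree is thus at most zero, and in degree zero it splits off orthogonally. Applied to the maximal destabilizing subbundle and then to the socle, this proves polystability.

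By the Narasimhan-Seshadri theorem \cite{NS}, a polystable bundle of degree zero has a unique flat unitary connection, and all its holomorphic tensors are parallel. The bracket is parallel, and uniqueness lets the connection descend to $\cC(\CC)$ minus finitely many points, compatibly with conjugation. Then $\GG$ consists of the real meromorphic sections, and $\Lambda_p$ of the sections bounded at $p$. The monodromy and the conjugation $\theta$ of the fibre at $o$ generate a relatively compact group, which preserves some compact form of $\g^\CC$. The only compact form preserved by $\theta$ is $\g$. This proves the claim, and shows that the monodromy commutes with $\theta$.

From now on we use a parallel frame. Near $o$ it differs from the original frame by $1+z\ad y+\cdots$, which changes $E$ only by a total derivative.

Let $D$ be the divisor of poles of $\omega$ away from $o$, and take $p\notin D$, $p\neq o$. The Killing form is integral on $\Lambda_p$, so $\Lambda_p$ is contained in its annihilator $\Lambda_p^\perp\subset\GG_p$. Suppose that $\Lambda_p\supset W+V_\mp$. Then $\Lambda_p^\perp$ is orthogonal to $\widehat W+V_\mp$, and by (\ref{adele}) it lies in $\widehat W\oplus V_\pm$. Since $V_\pm$ is definite,
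\begin{equation}
\Lambda_p\subset\widehat W\,,\qquad U_p:=\Lambda_p^\perp/\Lambda_p\hookrightarrow V_\pm\quad\text{isometrically}.
\end{equation}
Consequently there is an isotropic subalgebra $P\subset\bigoplus_{p\in D}\Lambda_p$ with
\begin{equation}
\widehat W=P\times\prod_{p\notin D}\Lambda_p\,,\qquad V\cong P^\perp/P\ \oplus\ \bigoplus_{p\notin D}U_p\,,\label{split}
\end{equation}
where the sum is orthogonal.

At a non-real point, the form on $U_p$ is the real part of a complex bilinear form. Being definite, $U_p$ must vanish. If $\omega$ has a zero of order $e$ at $p$, then $n\geq\dim U_p\ge en$, and the last inequality is strict if the local monodromy is non-trivial. Thus every zero is real and simple, has trivial monodromy, and fills one of $V_\pm$. In particular there are at most two zeros. The pole at $o$ is double, with residue $-2k$. Counting the degree of $\omega$ leaves four cases:
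\begin{equation}
\begin{array}{c|cccc}
\text{genus}&1&0&0&0\\
\text{number of zeros}&2&0&2&1\\
\deg D&0&0&2&1
\end{array}\label{table}
\end{equation}

Call $p\notin D$ a \emph{branch point} if its monodromy is non-trivial. It is real, and $\omega$ does not vanish there. Branch points are absent when there are two zeros. In terms of the monodromy eigenspaces,
\[
U_p\otimes\CC=\bigoplus_{0<\nu<1}t^{\nu-1}\g_\nu\,.
\]
Each summand is stable under conjugation and pairs only with the summand $1-\nu$. Definiteness forces $\nu=1/2$, so the monodromy is an involution. The real forms on the two sides of $p$ are then $\h\oplus\p$ and $\h\oplus i\p$, where we can take $\langle\,,\rangle$ positive on $\p$. Since $\h$ acts faithfully on $\p$, the first form is compact. Thus \emph{exactly one side of a branch point is compact.}

Suppose that the genus is zero and all points of $D$ are real. Then the bundle is trivial over the upper half plane. On each real arc between marked points the conjugation is $\theta\tau$, where $\tau$ is a monodromy and hence $\tau\in{\rm Aut}\,\g$ with $\tau^2=1$. The arc is compact exactly when $\tau=1$.

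We assume from now on that $\g\ne\mathfrak{su}(2)$, and use the following fact:
\begin{equation}
\text{if $\tau^2=1$, every automorphism of $\g^\tau$ fixes a non-zero vector.}\label{fix}
\end{equation}
Indeed, every automorphism of a non-zero compact semisimple algebra fixes a vector. And if $\g^\tau$ is abelian, the irreducible module $\g/\g^\tau$ has dimension at most two, so $\g=\mathfrak{su}(2)$.

The first two cases of (\ref{table}) can now be excluded. In both, a real parallel section would lie in $W\cap\g[[z]]=0$.

In genus one, conjugation reverses some primitive cycle of the torus. The monodromy $\tau$ of this cycle commutes with $\theta$, so $\tau=\tau^{-1}$. The monodromy of a complementary cycle acts on $\g^\tau$ without fixed vectors, contrary to (\ref{fix}).

In the second case compact and non-compact arcs alternate. Let $\tau_j$ belong to the non-compact ones, with eigenspaces $\h_j,\p_j$. Then $\bigcap_j\h_j=0$, while (\ref{split}) gives $\sum_j\dim\p_j=n$. Take $G$ simply connected. The map $G\to\prod_jG/H_j$ is a covering of a simply connected space, hence a diffeomorphism. As $H^1(G,\RR)=H^2(G,\RR)=0$, the generator of $H^3(G,\RR)$ is pulled back from one factor. But $\tau_j$ acts as $+1$ on $H^3(G)$, and as $-1$ on $H^3(G/H_j)$, whose classes are represented by invariant forms. This is a contradiction.

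\section{Trigonometric and rational descriptions}

Let us consider the third case of (\ref{table}). The two zeros exhaust $V$, so $P=P^\perp$. With $\Lambda=\bigoplus_{p\in D}\Lambda_p$, the quotient $\el=P/\Lambda^\perp$ is a Lagrangian subalgebra of $\Lambda/\Lambda^\perp$. It contains no non-zero parallel section, because $W\cap\g[[z]]=0$. The space $V_\pm$ consists of the sections with at most a simple pole at the corresponding zero, regular elsewhere, and with boundary value in $\el$ at $D$. There are three possibilities for $D$.

\emph{Two real points.} The arc not containing $o$ carries some $\tau$, and $\Lambda/\Lambda^\perp=\g^\tau\oplus\g^\tau$ with both summands definite. So $\el$ is the graph of an automorphism of $\g^\tau$ without fixed vectors. This contradicts (\ref{fix}).

\emph{A conjugate pair.} Choose a coordinate $\phi$ modulo $2\pi$, real on the real circle, with $o$ at $0$ and $D$ at $\pm i\infty$. Sections obey $F(\phi+2\pi)=\sigma F(\phi)$. Their limits at $i\infty$ identify $\Lambda/\Lambda^\perp$ with $\h^\CC$, where $\h=\g^\sigma$. Since $\el\oplus\h=\h^\CC$, we can write $\el=(R-i)\h$ with $R\in{\rm End}\,\h$.

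The group of $\el$ acts by isometries on $H^\CC/H$ with an open orbit. The action is therefore transitive, with discrete stabilizers, and no non-zero element of $\el$ generates a relatively compact subgroup. So $\el$ is solvable. It lies in a Borel subalgebra $\tor^\CC\oplus\mathfrak n$, with $\tor\subset\h$, and is complementary to $\tor$ there. It contains an element with regular $i\tor$-component. This element splits $\el$ into its intersections with $\mathfrak n$ and with a Cartan subalgebra. The second intersection avoids the compact part, so its dimension is at most $\dim\tor$. Hence $\mathfrak n\subset\el$. Thus $R$ preserves $\tor$ and equals $\pm i$ on the root spaces, where it defines the extension of $I_\sigma$.

\emph{A double point.} Choose an affine coordinate $\phi$ with $o$ at $0$ and $D$ at $\infty$. The monodromy is trivial. With $t=2/\phi$ we have $\Lambda/\Lambda^\perp=\g[t]/t^2$ and $\el=(R+t)\g$. Isotropy says that $R+R^T$ is a multiple of $R^TR$, so $R$ is normal. Closure says that
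\[
[Ru,Rv]=R\bigl([Ru,v]+[u,Rv]\bigr)\,.
\]
So ${\rm im}\,R$ is a compact subalgebra on which $R^{-1}$ is an invertible derivation. It must be abelian. We let $\tor$ be a Cartan subalgebra containing it.

The last two cases can be treated together. Extend $R$ by zero and put
\[
\begin{array}{llll}
\varepsilon=1\,,&c(\phi)=\cot(\phi/2)\,,&r=r_\sigma+R/2&\text{(trigonometric)},\\
\varepsilon=0\,,&c(\phi)=2/\phi\,,&r=(c+R)/2&\text{(rational)}.
\end{array}
\]
If the zeros are at $\phi=\alpha_\pm$, then $V_\pm=r(\phi-\alpha_\pm)\g$. The Lax pair is
\begin{equation}
L_\pm(\phi)=r(\phi-\alpha_\pm)\,r(-\alpha_\pm)^{-1}J_\pm\,.\label{lax}
\end{equation}
The divisor of $\omega$ fixes it to be $\frac\ell2(c-c_+)(c-c_-)\,d\phi$, with $c_\pm=c(\alpha_\pm)$ and $\ell\ne0$. Comparison with $dz/\vartheta$ at $o$ gives $\partial_z=2\ell\,\partial_\phi$ there, and $\ell(c_++c_-)=2k$. Write $\ell c_\pm=k\pm h$ and $b=\varepsilon\ell$.

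The derivative $\partial_zL_\pm$ at $o$ equals $K_\pm$. On $\tor^\perp$ we have $2r'r^{-1}=-c+\varepsilon I_\sigma$, so $E=h-bI_\sigma$. On $\tor$ we have $2r'r^{-1}=-(\varepsilon+c^2)(c+R)^{-1}$, so
\begin{equation}
\frac{b^2+(k+h)^2}{k+E^T}=k+h-\ell R\,,\qquad\frac{b^2+(k-h)^2}{k-E}=k-h-\ell R\,.\label{cartan}
\end{equation}
Subtract these equations, and multiply by $k+E^T$ on the left and by $k-E$ on the right. The result is the second line of (\ref{fam1}).

It remains to normalize $\sigma$. On a joint eigenspace of $\sigma$ and $\tor$ in $\tor^\perp$, write $I_\sigma=i(2\nu-1)$ with $0\le\nu\le1$, and $\ad y=i\lambda(y)$ for $y\in\tor$. The inequalities $0\leq\nu+\lambda(y)\le1$ define a closed alcove. For $y$ in it, $I_\sigma+2\ad y$ is the operator attached to $\sigma e^{2\pi\ad y}$, with the positive roots selected by the alcove. An alcove meets every conjugacy class in its component of ${\rm Aut}\,\g$ \cite{Kac}. Hence a total derivative makes $\sigma$ a diagram automorphism, and the model is in family 1).

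Conversely, let $E$ satisfy (\ref{fam1}). If $b=0$ and $h=|k|$, then $E=|k|$. This is the WZW model, for which (\ref{A}) holds with $M=0$. Otherwise (\ref{fam1}) shows that $k+E^T$ and $k-E$ are invertible on $\tor$. Take $(\varepsilon,\ell)=(1,b)$ if $b\neq0$, and $(0,1)$ if $b=0$. The two equations (\ref{cartan}) then define the same $R$ on $\tor$, and the corresponding $\el$ is a subalgebra.

A bracket in $[V_+,V_-]$ has at most simple poles at $\alpha_\pm$, and its boundary value is in $\el$. Subtract the element of $V$ with the same residues. What is left is a real parallel section with value in $\el$, so it is zero. Thus $[V_+,V_-]\subset V$. The first jet at $o$ respects brackets and maps $V_\pm$ isomorphically onto $\dd_\pm$. Its inverse $\rho$ therefore has no mixed curvature, and (\ref{lax}) is a Lax pair.

\section{Dihedral description}

In the last case of (\ref{table}) we may assume, by parity, that the zero fills $V_+$. Choose a coordinate $\zeta$ with the simple pole at infinity. Then
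\begin{equation}
\omega=-2k\,\frac{\zeta-\zeta_+}{(\zeta-\zeta_o)^2}\,d\zeta\,.\label{om2}
\end{equation}
Since $U_{\zeta_+}$ is positive definite, the fibre at $\zeta_+$ is compact and $k>0$. All other summands in (\ref{split}) are negative definite.

At a branch point $p$, the section $(\zeta-\zeta_p)^{-1/2}u$ has norm $-(\omega/d\zeta)(p)\,\langle u,u\rangle$. Negativity says that the compact side of $p$ faces $\zeta_+$. So there is at most one branch point on each side of $\zeta_+$, and $o$ lies in the compact interval containing $\zeta_+$. If a branch point is missing, we insert one with trivial monodromy beyond $\zeta_+$ and $\zeta_o$.

Place the two points at $\pm1$ and write $\zeta=\cos\phi$, $\zeta_+=\cos\alpha$ and $\zeta_o=\cos\beta$. Let $\tau_1$ and $\tau_2$ belong to the arcs $\zeta>1$ and $\zeta<-1$. By reflection, sections are the functions that are $\g$-valued for real $\phi$ and satisfy
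\begin{equation}
F(-\phi)=\tau_1F(\phi)\,,\qquad F(2\pi-\phi)=\tau_2F(\phi)\,.\label{refl}
\end{equation}
The limit at $\phi=i\infty$ identifies $\Lambda_\infty/\Lambda_\infty^\perp$ with
\[
\mathfrak s=(\h_1\cap\h_2)\oplus i(\p_1\cap\p_2)\,,\qquad\text{with the form }-2k\langle\,,\rangle\,.
\]

The isotropic space $\Lambda_\infty^\perp$ lies in $P^\perp$, and hence in $P$ by definiteness. So $\el=P/\Lambda_\infty^\perp$ is an isotropic subalgebra of $\mathfrak s$ with $\el^\perp/\el$ negative definite. It follows that $\el=(R-i)(\p_1\cap\p_2)$, with $R$ an isometry into $\h_1\cap\h_2$.

For $\sigma=\tau_2\tau_1$ we have $\tau_jr_\sigma(\phi)\tau_j=-r_\sigma(-\phi)$ and $r_\sigma(\phi+2\pi)=\sigma r_\sigma(\phi)$. Thus $X(\phi)u$, with $X$ as in (\ref{fam2}), obeys (\ref{refl}). It has residue $u$ at $\alpha$ and its limit is in $\el$. Therefore $V_+=X(\phi)\g$ and $L_+=X(\phi)X(\beta)^{-1}J_+$. By (\ref{om2}), at $o$ we have
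\[
\partial_z=2k\,\frac{\cos\beta-\cos\alpha}{\sin\beta}\,\partial_\phi\,.
\]
The relation $\partial_zL_+=K_+$ is now (\ref{fam2}).

Conversely, take any data of family 2), and put $V_+=X(\phi)\g$. Let $V_-$ consist of the solutions of (\ref{refl}) with at most simple poles at $\pi\mathbb Z$, no other poles, and limit in $\el^\perp$. Before the last condition is imposed, the solutions include
\[
r_\sigma(\phi)\,\p_1\ \oplus\ r_\sigma(\phi-\pi)\,\p_2\ \oplus\ (\h_1\cap\h_2)\,.
\]
Hence
\[
\dim V_-\ge\dim\p_1+\dim\p_2+\dim(\h_1\cap\h_2)-\dim(\p_1\cap\p_2)=n\,.
\]

Evaluate $\Res_o\omega\langle\,,\rangle$ by the residue theorem, with $\omega$ as in (\ref{om2}). On $V_+$ only $\zeta_+$ contributes, and the form is positive definite. Between $V_+$ and $V_-$ nothing contributes. On $V_-$ the points $\pm1$ and $\infty$ contribute non-positively. All three terms vanish only for a constant in $\h_1\cap\h_2\cap\el=0$.

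The first jet at $o$ therefore maps $V_\pm$ isometrically onto complementary definite subspaces of $\dd$. These are transverse to the null space $z\g$. So they are the spaces $\dd_\pm$ of an operator with $E+E^T>0$. In particular $X(\beta)$ is invertible, and $E$ is given by (\ref{fam2}).

Since $[\el,\el^\perp]\subset\el^\perp$, a bracket in $[V_+,V_-]$ lies in $V_-$ once its pole at $\alpha$ is removed by an element of $V_+$. Hence $[V_+,V_-]\subset V$, and we obtain a Lax pair as before. This completes the proof of the theorem.

Let us give two examples. Formula (\ref{fam2}) yields
\begin{equation}
E=k\,,\qquad E=k\,\frac{\sin^2(\alpha/2)}{\sin^2(\beta/2)}\,,\qquad E=k\,\frac{\cos^2(\alpha/2)}{\cos^2(\beta/2)}\label{ex}
\end{equation}
on $\h_1\cap\h_2$, $\p_1\cap\h_2$ and $\h_1\cap\p_2$ respectively, whenever $\p_1\cap\p_2=0$. For $\tau_2=1$ the action is that of the WZW model plus a multiple of the symmetric space action of $G/H_1$.

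For $\g=\mathfrak{su}(2N)$ with $N\ge2$, take $\h_1=\mathfrak{sp}(N)$ and $\h_2=\mathfrak u(2N-1)$. Then $\p_1\cap\p_2=0$, because $Sp(N)$ acts transitively on $\CC P^{2N-1}$. All three values in (\ref{ex}) occur and are distinct, and the first and third subspaces are non-abelian. In family 1), all eigenspaces of the metric but one are abelian. So this model lies outside family 1).

\section{Discussions}

We have shown that the hybrid structure of \cite{KY} is forced on every compact simple group. One non-local left charge produces a Lax pair in the right frame, an $r$-matrix and a spectral curve. Positivity of the metric then leaves two families in rank at least two.

At $k=0$ only family 1) remains. For $b\neq0$ it is the twisted $\eta$-model of \cite{HH}, with an arbitrary skew part of $R$ on $\tor$. For $b=0$ it is a TsT transform of the principal chiral model. These known examples are therefore exhaustive. In particular, the question of \cite{LW} has a negative answer for Lax pairs of type (B), which is the type constructed there.

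At $k\ne0$, the untwisted part of family 1) consists of the models of \cite{DMV2,DHKM,HL}. We have not found its twisted part, or family 2), in the literature, although branch points of order two are familiar from coset models \cite{CY,ABL}. The statement for $\mathfrak{su}(2)$ agrees with \cite{Cherednik,KOY}, and with the breaking of integrability by mixed flux reported in \cite{LS}.

Equations (\ref{R}) and (\ref{sym}) are the algebraic content of a Maillet bracket \cite{Maillet} with twist form $\omega$. We have not computed the Poisson algebra of the non-local charges, for which the ambiguities discussed in \cite{DKMV} must be addressed. It would be interesting to identify the right symmetry of the dihedral family, where (\ref{refl}) suggests a reflection algebra. Our argument does not cover indefinite metrics or non-compact groups.

\end{document}
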